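# Optimal Wasserstein-$p$ bounds in the multivariate central limit theorem for Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the $\mathcal W_p$ distance, $p\ge2$, between a vector-valued sum along a uniformly ergodic Markov chain and a Gaussian. The bound needs only $p+2$ moments, is linear in $p$, contains no dimensional factor, and is explicit in the mixing time. Examples show that it is sharp. The chain may be nonstationary and time-inhomogeneous. This strengthens the main theorem of Zhang and Xie and answers their questions on moments and on the dependence on $p$. For geometrically ergodic chains, we improve the multivariate $\mathcal W_p$ rate from $n^{-1/4}$ to the optimal $n^{-1/2}$.

## 1. Introduction

Write $\gamma=N(0,I_d)$, $|\cdot|$ for a Euclidean or Hilbert norm, and $\|Y\|_q=(\mathbb E|Y|^q)^{1/q}$. Let $\mathcal W_p(W,\gamma)$ be the infimum of $\|W-G\|_p$ over couplings with $G\sim\gamma$. The letters $C,c$ denote positive **absolute** constants unless arguments are displayed. All state spaces are standard Borel.

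### 1.1 Previous results

Consider a stationary chain with $\sup_x\|P^m(x,\cdot)-\pi\|_{TV}\le C_0\rho_0^m$. Let $Y_i=M_i\,(g(X_i)-Pg(X_{i-1}))$ with deterministic matrices $M_i$, and suppose that $W=\sum_{i\le n}Y_i$ has covariance $I_d$. For $\eta>0$ and $A=(\|Y_i\|_{(2+\eta)p})_{i\le n}$, Zhang and Xie [1, Theorem 1] prove

$$\mathcal W_p(W,\gamma)\le C(\eta,C_0,\rho_0)\Big(p^3\|A\|_4^2+p\,d^{1/4}\|A\|_2^{1/2}\|A\|_4^2\Big).\tag{1}$$

To my knowledge, this is the best multivariate bound for Markov chains. They ask whether fewer moments suffice, and whether near-linear growth in $p$ is possible for increments of comparable size. The other closest results are as follows.

* **Geometrically ergodic chains.** If $|h|^{p+2}$ is dominated by a Lyapunov function, [2, Theorem 4] gives the multivariate rate $n^{-1/4}$ for $n^{-1/2}\sum h(X_i)$.
* **Martingales.** Fang, Koike and Su [3] treat general vector martingales. As explained in [1], their bound specializes to $n^{-1/6}$ in the setting of (1).
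* **Independent vectors.** Following Bobkov [4], Bonis [5] and Fang–Koike [6], Fang, Su, Wang and Wang [7, Proposition 3.1] prove the bound $C_p\{(\sum\mathbb E|Y_i|^4)^{1/2}+(\sum\mathbb E|Y_i|^{p+2})^{1/p}\}$. The growth of $C_p$ is unspecified. They also treat general covariances.
* **Dimension one.** The rate $n^{-1/2}$ is known in $\mathcal W_2$ under various mixing conditions [8, 9]. Jirak [10, Theorem 2.11] obtains it in $\mathcal W_p$ for stationary sequences under an $L^{p+2}$ physical dependence condition. These scalar results cover some dependence structures not treated here.

### 1.2 New results

Let $X_1,\dots,X_n$ be a Markov chain with any initial law and with time-dependent kernels. Write $P_{i,j}$ for the kernel from time $i$ to time $j$. Let $\tau\ge1$ be an integer such that

$$\|P_{i,i+\tau}(x,\cdot)-P_{i,i+\tau}(x',\cdot)\|_{TV}\le\tfrac12\quad\text{for all }x,x'\text{ and }i\le n-\tau.\tag{M}$$

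Let $Y_i=f_i(X_i)\in\mathbb R^d$ be centered, put $Y_i=0$ for $i>n$, and define

$$W=\sum_iY_i,\qquad \Lambda_q=\sum_{j\ge1}\mathbb E\Big|\sum_{(j-1)\tau<i\le j\tau}Y_i\Big|^q\le\tau^{q-1}\sum_i\mathbb E|Y_i|^q .$$

**Theorem 1.** *Assume (M) and $\operatorname{Cov}(W)=I_d$. There is one coupling of $W$ with $G\sim\gamma$ such that, for every $p\ge2$,*

$$\|W-G\|_p\le Cp\,\big(\Lambda_4^{1/2}+\Lambda_{p+2}^{1/p}\big),\tag{2}$$

$$\|W-G\|_p\le Cp\,\big(\Lambda_4^{1/2}+p^{3/2}\Lambda_{2p}^{1/p}\big).\tag{3}$$

The setting of (1) is a special case. Indeed, the pair chain $(X_{i-1},X_i)$ satisfies (M) as soon as $2C_0\rho_0^{\tau-1}\le1/2$. Even for independent summands, (2) sharpens the isotropic case of [7] by giving $C_p\le Cp$.

**Corollary 2.**

(a) *In Theorem 1, if $\|Y_i\|_{p+2}\le K/\sqrt n$ for all $i$, then*
$$\mathcal W_p(W,\gamma)\le Cp\,\tau^{3/2}K^2/\sqrt n .$$

(b) *If $|Y_i|\le K/\sqrt n$ for all $i$, then $\mathbb E\exp\big(c\sqrt n\,|W-G|/(\tau^{3/2}K^2)\big)\le2$.*

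(c) *In the setting of (1), now with $\eta=0$ allowed,*
$$\mathcal W_p(W,\gamma)\le C(C_0,\rho_0)\big(p\|A\|_4^2+p^{5/2}\|A\|_{2p}^2\big).$$

(d) *For the chain in (1), suppose that $\pi h=0$ and $n^{-1}\operatorname{Cov}(\sum_{i\le n}h(X_i))\to I_d$. Then*
$$\mathcal W_p\Big(n^{-1/2}\sum_{i\le n}h(X_i),\gamma\Big)\le C(C_0,\rho_0)\,p\,\|h\|_{L^{p+2}(\pi)}^2/\sqrt n .$$

Since $\|A\|_{2p}\le\|A\|_4$, part (c) implies (1) for all weights and removes its second term. Part (a) answers both questions of [1].

Section 5 shows that (2) is attained up to an absolute constant for every $p$ and $\tau$. It also shows that the order in $d$ is sharp and that the exponent $p+2$ cannot be lowered.

The second theorem removes uniform ergodicity. Let $P$ be a kernel with invariant law $\pi$. Suppose there are a finite function $V\ge1$ with $\pi V<\infty$, and constants $M<\infty$ and $\varrho\in(0,1)$, such that

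$$|P^kg(x)-\pi g|\le M\varrho^kV(x)\quad\text{for all }x,\ k\ge0,\ |g|\le V.\tag{G}$$

**Theorem 3.** *Assume (G), and let $X_0\sim\mu$ with $\mu V<\infty$. Let $Y_i=f_i(X_i)$ be centered, and let $W=\sum_{i=1}^nY_i$ have covariance $I_d$. Fix $p\ge2$ and $\eta>0$. Suppose that for each $i$,*
$$\text{either}\quad\|Y_i\|_{p+2+\eta}\le a_i\quad\text{or}\quad|f_i|\le a_iV^{1/(p+2)}.$$
*Then*
$$\mathcal W_p(W,\gamma)\le C'\Big[\Big(\sum_ia_i^4\Big)^{1/2}+\Big(\sum_ia_i^{p+2}\Big)^{1/p}\Big],$$
*where $C'$ depends only on $P,V,\mu,p,\eta$.*

*In particular, if $|h|^{p+2}\le V$, $\pi h=0$, and $\Sigma_n=n^{-1}\operatorname{Cov}(\sum_{i=1}^nh(X_i))$ has a positive definite limit, then*
$$\mathcal W_p\Big(n^{-1/2}\sum_{i=1}^nh(X_i),\,N(0,\Sigma_n)\Big)=O(n^{-1/2}).$$

I do not claim that the factor $p^{3/2}$ in (3), or the constant $C'$, is optimal.

### 1.3 Method and credit

The following ideas come from earlier work.

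* The truncated exchangeable-pair identity for the score, and its combination with hypercontractivity, are from [5, 6].
* Pairing a refreshed martingale difference with the change in the whole sum is from [1]. Resampling one independent input follows Chatterjee [11].
* The Gaussian coupling is Föllmer's, used for central limit theorems in [12, 3, 7]. Removing the dimension by Bessel's inequality is from [7].
* The moment estimate in Section 3 uses an idea of Latała [13]. Section 6 uses Nummelin splitting, with a thinning in the spirit of Angel and Spinka [14].

There are three main new steps. A weighted Rosenthal inequality for local functionals of the chain gives the exponent $p+2$ with a constant linear in $p$. The Bessel step is applied after integrating the drift in time, which avoids the martingale-inequality constants of [7]. Finally, regenerations are thinned to have exactly geometric gaps, which reduces Theorem 3 to Theorem 1.

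## 2. Resets and resampling

The Dobrushin coefficient of a kernel $Q$ is $\sup_{x,x'}\|Q(x,\cdot)-Q(x',\cdot)\|_{TV}$. It is submultiplicative.

**Lemma 4.** *If $Q$ and $Q'$ have Dobrushin coefficients at most $1/4$, there is a probability measure $\nu$ with $QQ'(x,\cdot)\ge\nu/2$ for all $x$.*

*Proof.* Fix $x_0,y_0$ and put $\sigma=Q'(y_0,\cdot)$. Let $k(y,z)\in[0,1]$ be a jointly measurable density of $Q'(y,\cdot)\wedge\sigma$ with respect to $\sigma$. Then $\int k(y,z)\sigma(dz)\ge3/4$, and
$$QQ'(x,dz)\ge\Big(\int k(y,z)Q(x,dy)\Big)\sigma(dz)\ge\Big(\int k(y,z)Q(x_0,dy)-\tfrac14\Big)_+\sigma(dz).$$
The last measure does not depend on $x$ and has mass at least $1/2$. ∎

Add deterministic states $X_0$ and $X_i$, $i>n$. Then (M) holds for all $i\ge0$. Put $N=\lceil n/(4\tau)\rceil$ and
$$S_j=X_{4\tau j},\qquad B_j=\sum_{4\tau(j-1)<i\le4\tau j}Y_i .$$
Thus $W=\sum_{j\le N}B_j$ and $\sum_j\mathbb E|B_j|^q\le4^q\Lambda_q$.

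By Lemma 4, the kernel from $S_{j-1}$ to $S_j$ dominates $\nu_j/2$ for some probability measure $\nu_j$. Generate step $j$ by tossing a fair bit $\varepsilon_j$. Draw $S_j$ from $\nu_j$ if $\varepsilon_j=1$, and from the residual kernel otherwise. Then draw $B_j$ from its conditional law given $(S_{j-1},S_j)$.

We may therefore assume that
$$(S_j,B_j)=H_j(S_{j-1},\xi_j),\qquad j\ge1,$$
where the $\xi_j$ are independent and $\varepsilon_j$ is a coordinate of $\xi_j$. On $\{\varepsilon_j=1\}$, the state $S_j$ is a function of $\xi_j$ alone, although $B_j$ may still depend on $S_{j-1}$.

Put $\varepsilon_0=1$, and call $j$ a *reset* if $\varepsilon_j=1$. Let $i^-$ be the last reset strictly before $i$, and $i^+$ the first reset strictly after $i$. Define
$$R_i=i^+-i,\qquad w_i=2^{R_i/4}.$$
Then $\mathbb P(R_i=l)=2^{-l}$ for $l\ge1$, so $\mathbb Ew_i^3\le C$.

Let $\xi'$ be an independent copy of $\xi=(\xi_j)$. A superscript $(i)$ means that $\xi_i$ is replaced by $\xi_i'$. For $1\le i\le N$, put $\mathcal G_i=\sigma(\xi_1,\dots,\xi_i,\xi_i')$ and
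$$\Delta_i=W^{(i)}-W=\sum_{l=0}^{R_i}\big(B^{(i)}_{i+l}-B_{i+l}\big),\qquad \Xi_i=\mathbb E[\Delta_i\mid\mathcal G_i].$$
The sum stops at $R_i$ because the two trajectories agree from $i^+$ on. Note that $R_i$ is independent of $\mathcal G_i$.

Let $D_i=\mathbb E[W\mid\xi_{\le i}]-\mathbb E[W\mid\xi_{<i}]$. Then $\Xi_i=D_i^{(i)}-D_i$. Given $\xi_{<i}$, these two terms are independent, centered and identically distributed. Hence

$$\sum_i\mathbb E[\Xi_i\mid\xi]=-W,\qquad \frac12\sum_i\mathbb E\,\Xi_i\Delta_i^\top=\frac12\sum_i\mathbb E\,\Xi_i\Xi_i^\top=I_d.\tag{4}$$

Exchanging $\xi_i$ and $\xi_i'$ gives

$$(W,W^{(i)},\Xi_i)\overset d=(W^{(i)},W,-\Xi_i).\tag{5}$$

Write $\zeta_j=(\xi_j,\xi_j')$, with $\zeta_0$ constant. Call a family $(\Phi_i)_{1\le i\le N}$ *local* if, for all $0\le a<i<b$,
$$\Phi_i\mathbf 1\{i^-=a,\ i^+=b\}\ \text{ is a function of }\ \zeta_a,\dots,\zeta_b .$$
The family $(\Xi_i,\Delta_i)$ is local. Indeed, $\Xi_i$ is a function of $(S_{i-1},\zeta_i)$. On the displayed event, $\Delta_i$ is a function of $(S_{i-1},\zeta_i,\dots,\zeta_b)$, and $S_{i-1}$ is a function of $\zeta_a,\dots,\zeta_{i-1}$.

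**Lemma 5.** *For real $q\ge2$ and $2\le r\le k$,*

$$\sum_i\mathbb E|\Xi_i|^q\le C^q\Lambda_q,\qquad\sum_i\mathbb E\,w_i^{-1}|\Delta_i|^q\le(Cq)^q\Lambda_q,\tag{6}$$

$$\sum_i\mathbb E\,w_i|\Xi_i|^k|\Delta_i|^r\le C^kk^r\Lambda_{k+r}.\tag{7}$$

*Proof.* Put $b_{i,l}=|B^{(i)}_{i+l}-B_{i+l}|$. For each $l\ge0$ we have $(\sum_i\mathbb Eb_{i,l}^q)^{1/q}\le8\Lambda_q^{1/q}$. Also $|\Delta_i|\le\sum_lb_{i,l}\mathbf 1\{R_i\ge l\}$. Conditional Cauchy–Schwarz and the definition of $w_i$ give, respectively,
$$|\Xi_i|\le\sum_{l\ge0}2^{(1-l)/2}\,\mathbb E[b_{i,l}^2\mid\mathcal G_i]^{1/2},\qquad w_i^{-1/q}|\Delta_i|\le\sum_{l\ge0}2^{-l/(4q)}b_{i,l}.$$
Jensen's inequality and Minkowski's inequality for the norm $(\sum_i\mathbb E|\cdot|^q)^{1/q}$ now give (6).

For (7), take $q=k+r$. Since $1+2r/k\le3$ and $w_i\ge1$,
$$w_i|\Xi_i|^k|\Delta_i|^r\le\big(w_i^3|\Xi_i|^q\big)^{k/q}\big(w_i^{-1}|\Delta_i|^q\big)^{r/q}.$$
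Apply Hölder's inequality, the independence of $w_i$ and $\Xi_i$, and (6), using $q\le2k$. ∎

## 3. A Rosenthal inequality for local families

**Proposition 6.** *Let $(\Phi_i)_{i\le N}$ be a local family in a separable Hilbert space, and put $\kappa_k=\sum_i\mathbb E\,w_i|\Phi_i|^k$. If $p\ge2$ and $\kappa_p<\infty$, then*
$$\Big\|\sum_i(\Phi_i-\mathbb E\Phi_i)\Big\|_p\le C\big(\sqrt{p\,\kappa_2}+p\,\kappa_p^{1/p}\big).$$

*Proof.* Throughout, $k\in[2,p]$, and $\Phi_i=0$ for $i>N$.

**Step 1: grouping.** For $j\ge0$ let $\Theta_j=\sum_i\Phi_i\mathbf 1\{i^-=j\}$. This vanishes unless $j$ is a reset and $j<N$. We claim that

$$\sum_j\mathbb E|\Theta_j|^k\le(Ck)^k\kappa_k,\qquad\sum_j|\mathbb E\Theta_j|^k\le C^k\kappa_k.\tag{8}$$

If $i^-=j$, then $j<i\le j^+$ and $R_i\ge j^+-i$. Therefore
$$|\Theta_j|\le\Big(\sum_{l\ge0}2^{-l/(4k)}\Big)\max_{i:\,i^-=j}w_i^{1/k}|\Phi_i|,$$
which gives the first bound. Next, $\mathbb P((j+l)^-=j)\le2^{1-l}$, so
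$$|\mathbb E\Theta_j|\le\sum_{l\ge1}2^{(1-l)/2}\|\Phi_{j+l}\|_k .$$
Minkowski's inequality in $\ell^k$ gives the second bound.

**Step 2: random cuts.** Let $(\chi_j)_{j\ge0}$ be new independent fair bits, and put $\omega_j=(\zeta_j,\chi_j)$. Call $j$ a *cut* if $\varepsilon_j=\chi_j=1$. With $j^{++}=(j^+)^+$, set
$$\widetilde\Theta_j=8\,\Theta_j\,\mathbf 1\{\chi_j=\chi_{j^+}=0,\ \chi_{j^{++}}=1\}.$$
Then $\mathbb E[\widetilde\Theta_j\mid\zeta]=\Theta_j$. Since $i^-=j$ implies $i^+\le j^{++}$, locality shows that $\widetilde\Theta_j\mathbf 1\{j^{++}=b\}$ is a function of $\omega_j,\dots,\omega_b$. In particular, $\widetilde\Theta_j$ is independent of $\omega_{<j}$.

For $s\ge-1$, let $c(s)$ be the first cut strictly after $s$. Then $\mathbb P(c(s)\ge s+l)\le(3/4)^{l-1}$ for $l\ge1$. Define
$$J_s=\sum_{j>s}(\widetilde\Theta_j-\mathbb E\Theta_j),\qquad M_s=\sum_{s<j\le c(s)}(\widetilde\Theta_j-\mathbb E\Theta_j),$$
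so that $J_s=M_s+J_{c(s)}$. By Jensen's inequality, it suffices to bound $\|J_{-1}\|_p$.

If $s<j\le c(s)$ and $\widetilde\Theta_j\ne0$, then $j$ is a reset with $j^{++}=c(s)$. This has two consequences:

* the sum defining $M_s$ contains at most one nonzero $\widetilde\Theta_j$;
* $M_s\mathbf 1\{c(s)=b\}$ is a function of $\omega_{s+1},\dots,\omega_b$.

Moreover, $\{c(s)\ge j\}$ is determined by $\omega_{<j}$, so it is independent of $\widetilde\Theta_j$. Hence $\mathbb EM_s=0$, and
$$\sum_s\mathbb E\Big|\sum_{s<j\le c(s)}\widetilde\Theta_j\Big|^k=\sum_j\mathbb E|\widetilde\Theta_j|^k\sum_{s<j}\mathbb P(c(s)\ge j)\le4\cdot8^k\sum_j\mathbb E|\Theta_j|^k .$$
Splitting according to the value $l=c(s)-s$ also gives
$$\sum_s\mathbb E\Big|\sum_{s<j\le c(s)}\mathbb E\Theta_j\Big|^k\le\sum_{l\ge1}(3/4)^{l-1}l^k\sum_j|\mathbb E\Theta_j|^k\le(Ck)^k\sum_j|\mathbb E\Theta_j|^k .$$
By (8), there is an absolute constant $C_1$ such that

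$$\sum_s\mathbb E|M_s|^k\le(C_1k)^k\kappa_k.\tag{9}$$

**Step 3: choice of scale.** For $x\ge0$ let $\psi(x)=(1+x)^p-1-px$. With $m=\lfloor p\rfloor$,

$$\psi(x)\le\sum_{k=2}^m\frac{(px)^k}{k!}+x^p.\tag{10}$$

Indeed, $(1+x)^{p-m}-1\le x^{p-m}$. So the $m$th derivative of $(1+x)^p-\sum_{k=0}^m\binom pkx^k$ is at most that of $x^p$. Integrate $m$ times and use $\binom pk\le p^k/k!$.

Let $b_0=\max(\sqrt{\kappa_2/p},\kappa_p^{1/p})$, which we may assume is positive. Since $x^k\le x^2+x^p$, we have $\kappa_k\le(p+1)b_0^k$. Put $t=2eC_1pb_0$ and $\beta_s=\mathbb E\psi(|M_s|/t)$. By (9), (10) and $k^k\le e^kk!$,

$$\sum_s\beta_s\le(p+1)\Big(\sum_{k\ge2}2^{-k}+(2e)^{-p}\Big)\le p.\tag{11}$$

**Step 4: induction.** Let $g(x)=(t^2+|x|^2)^{p/2}$ and $L=(t^2+|x|^2)^{1/2}$. The Hessian of $g$ at $x$ has norm at most $p(p-1)L^{p-2}$. Taylor's formula gives
$$\begin{aligned}g(x+y)-g(x)-\langle\nabla g(x),y\rangle&\le\int_0^1(1-u)\,p(p-1)(L+u|y|)^{p-2}|y|^2\,du\\&=L^p\psi(|y|/L)\le g(x)\,\psi(|y|/t).\end{aligned}$$
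Since $\mathbb EM_s=0$, it follows that $\mathbb Eg(x+M_s)\le g(x)e^{\beta_s}$.

We show by backward induction on $s$ that
$$\mathbb Eg(x+J_s)\le g(x)\exp\Big(\sum_{s'\ge s}\beta_{s'}\Big)\quad\text{for all }x.$$
This is clear for $s\ge N-1$, where $J_s=0$. For smaller $s$, split according to $\{c(s)=b\}$. This event, and $M_s$ on it, depend only on $\omega_{\le b}$, while $J_b$ depends only on $\omega_{>b}$. The induction hypothesis gives
$$\mathbb Eg(x+J_s)\le\mathbb Eg(x+M_s)\exp\Big(\sum_{s'>s}\beta_{s'}\Big),$$
which completes the induction. Taking $x=0$ and $s=-1$, and using (11), we get $\|J_{-1}\|_p\le et$. ∎

## 4. Proof of Theorem 1

### 4.1 The coupling

Let $\beta$ be a standard Brownian bridge in $\mathbb R^d$, independent of $(\xi,\xi')$. Put $F_t=tW+\beta_t$. For $0<t<1$, define
$$\lambda_t=\sqrt{\frac t{1-t}},\qquad Z_t=\frac{\beta_t}{\sqrt{t(1-t)}}\sim\gamma,\qquad v_t=\mathbb E[W-\lambda_tZ_t\mid F_t].$$
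Note that $F_t=\sqrt{t(1-t)}\,(\lambda_tW+Z_t)$. We take the conditional law of $(W,Z_t)$ given $F_t$ from Bayes' formula, so it is jointly measurable in $(t,F_t)$. We claim that

$$G:=W-\int_0^1v_t\,dt\sim\gamma.\tag{12}$$

The process $\widetilde\beta_t=\beta_t+\int_0^t\beta_s(1-s)^{-1}ds$ is a Brownian motion in the filtration generated by $W$ and $\beta$. We have
$$F_t=\widetilde\beta_t+\int_0^t(W-\lambda_sZ_s)\,ds,\qquad\mathbb E\int_0^1|W-\lambda_sZ_s|\,ds<\infty .$$
The process $(F_u-\frac usF_s)_{u\le s}=(\beta_u-\frac us\beta_s)_{u\le s}$ is independent of $(W,\beta_s)$. So $v_s$ is also the conditional expectation of $W-\lambda_sZ_s$ given $(F_u)_{u\le s}$.

It follows that $F_t-\int_0^tv_s\,ds$ is a continuous martingale in the filtration of $F$, with quadratic variation $tI_d$. Lévy's characterization and $F_1=W$ give (12). This coupling does not depend on $p$.

### 4.2 Decomposition of the drift

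Fix $p\ge2$ and $r\in\{2,p\}$. We may assume that $\Lambda_4$ and $\Lambda_{p+r}$ are finite. Put $\rho=(p-1)^{-1/2}$ and
$$\mathsf Tf(z)=\int f\big(\rho z+\sqrt{1-\rho^2}\,z'\big)\gamma(dz').$$
Nelson's hypercontractivity theorem [15] states that $\|\mathsf Tf\|_{L^p(\gamma)}\le\|f\|_{L^2(\gamma)}$. This extends to vector-valued $f$ because $|\mathsf Tf|\le\mathsf T|f|$.

For $y\in\mathbb R^d$, define the following functions of $z$:
$$e_y=e^{\langle y,z\rangle-|y|^2/2},\qquad\ell_y=\langle y,z\rangle,$$
$$k_y=(e_y+1)\mathbf 1\{|y|\le1\}-2,\qquad o_y=\tfrac12(k_y-k_{-y})-\ell_y .$$
We have $\mathsf Te_y=e_{\rho y}$ and $\mathsf T\ell_y=\ell_{\rho y}$.

For $|y|\le1$, Gaussian integration gives $\|k_y\|_{L^2(\gamma)}^2=e^{|y|^2}-1$ and $\|o_y\|_{L^2(\gamma)}^2=\sinh(|y|^2)-|y|^2$. For $|y|>1$, we have $k_y=-2$ and $o_y=-\ell_y$. Hence

$$\|k_y\|_{L^2(\gamma)}\le2\min(1,|y|),\qquad\|o_y\|_{L^2(\gamma)}\le\min(|y|,|y|^3).\tag{13}$$

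Let $\alpha_t=\lambda_t/\rho\le\sqrt p\,\lambda_t$. Define random elements of the Hilbert space $L^2(\gamma;\mathbb R^d)$ by
$$\Phi_{i,t}=\tfrac12\,\Xi_i\,k_{\alpha_t\Delta_i},\qquad\Psi_t=\sum_i\Phi_{i,t}.$$
Write $I_i=\mathbf 1\{\alpha_t|\Delta_i|\le1\}$. For bounded measurable $\varphi:\mathbb R^d\to\mathbb R$, the Gaussian shift formula and (5) give
$$\begin{aligned}\mathbb E\big[\Xi_iI_i\,e_{\lambda_t\Delta_i}(Z_t)\,\varphi(\lambda_tW+Z_t)\big]&=\mathbb E\big[\Xi_iI_i\,\varphi(\lambda_tW^{(i)}+Z_t)\big]\\&=-\mathbb E\big[\Xi_iI_i\,\varphi(\lambda_tW+Z_t)\big].\end{aligned}$$
Now $\mathsf Tk_{\alpha_t\Delta_i}=(e_{\lambda_t\Delta_i}+1)I_i-2$. The first identity in (4) therefore yields
$$\mathbb E[(\mathsf T\Psi_t)(Z_t)\mid F_t]=-\sum_i\mathbb E[\Xi_i\mid F_t]=\mathbb E[W\mid F_t].$$

The second identity in (4) gives $\lambda_tz=\frac12\sum_i\mathbb E[\Xi_i\,\mathsf T\ell_{\alpha_t\Delta_i}(z)]$. By (5), the pair $(\Xi_i,\Delta_i)$ has the same law as its negative. Consequently
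$$m_t(z):=(\mathsf T\,\mathbb E\Psi_t)(z)-\lambda_tz=\frac12\sum_i\mathbb E\big[\Xi_i\,\mathsf To_{\alpha_t\Delta_i}(z)\big].$$
Thus $v_t=v_t'+v_t''$, where
$$v_t'=\mathbb E\big[\mathsf T(\Psi_t-\mathbb E\Psi_t)(Z_t)\mid F_t\big],\qquad v_t''=\mathbb E[m_t(Z_t)\mid F_t].$$

### 4.3 The fluctuating part

The vector $Z_t$ is independent of $\Psi_t$. By Jensen's inequality and hypercontractivity, $\|v_t'\|_p\le\|\Psi_t-\mathbb E\Psi_t\|_p$.

The family $(\Phi_{i,t})_i$ is local, and $|\Phi_{i,t}|\le|\Xi_i|\min(1,\alpha_t|\Delta_i|)$ by (13). Using $\min(1,x)^p\le x^r$ and (7), we obtain
$$\kappa_2\le C\alpha_t^2\Lambda_4,\qquad\kappa_p^{1/p}\le C(p\alpha_t)^{r/p}\Lambda_{p+r}^{1/p}.$$
Also $\int_0^1\lambda_t\,dt=\pi/2$, and hence $\int_0^1\lambda_t^{r/p}dt\le\pi/2$. Proposition 6 gives

$$\int_0^1\|v_t'\|_p\,dt\le Cp\big(\Lambda_4^{1/2}+p^{3r/(2p)}\Lambda_{p+r}^{1/p}\big).\tag{14}$$

### 4.4 The mean part

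For deterministic $y\in\mathbb R^d$, define the nonnegative random variable
$$U(y)=\int_0^1\mathbb E\big[\,|\mathsf To_{\alpha_ty}(Z_t)|\ \big|\ F_t\big]\,dt .$$
Under the substitution $\lambda=\lambda_t$, we have $dt=2\lambda(1+\lambda^2)^{-2}d\lambda\le2\lambda^{-3}d\lambda$. Hypercontractivity and (13), with $u=\sqrt{p-1}\,\lambda|y|$, give

$$\|U(y)\|_p\le2(p-1)|y|^2\int_0^\infty\frac{\min(u,u^3)}{u^3}\,du=4(p-1)|y|^2.\tag{15}$$

Let $(\bar\Xi_i,\bar\Delta_i,\bar w_i)_i$ be a copy of $(\Xi_i,\Delta_i,w_i)_i$ independent of everything else. Let $\bar{\mathbb E}$ integrate over this copy only. For every unit vector $\theta$, Tonelli's theorem and Cauchy–Schwarz give the pointwise bound
$$\begin{aligned}\int_0^1|\langle\theta,v_t''\rangle|\,dt&\le\frac12\sum_i\bar{\mathbb E}\big[|\langle\theta,\bar\Xi_i\rangle|\,U(\bar\Delta_i)\big]\\&\le\Big(\frac12\sum_i\mathbb E\,w_i\langle\theta,\Xi_i\rangle^2\Big)^{1/2}\Big(\frac12\sum_i\bar{\mathbb E}\,\frac{U(\bar\Delta_i)^2}{\bar w_i}\Big)^{1/2}.\end{aligned}$$
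By independence and (4), the first factor equals $(\mathbb Ew_1)^{1/2}$ for every $\theta$. Take the supremum over $\theta$ and square. Minkowski's inequality in $L^{p/2}$, (15) and (6) then give

$$\Big\|\int_0^1v_t''\,dt\Big\|_p^2\le Cp^2\sum_i\mathbb E\,\frac{|\Delta_i|^4}{w_i}\le Cp^2\Lambda_4.\tag{16}$$

Combine (12), (14) and (16). The choice $r=2$ gives (2), since $p^{3/p}$ is bounded. The choice $r=p$ gives (3). ∎

## 5. Proof of Corollary 2, and sharpness

*Proof of Corollary 2.* (a) We have
$$\Lambda_4^{1/2}\le\frac{\tau^{3/2}K^2}{\sqrt n},\qquad\Lambda_{p+2}^{1/p}\le\frac{\tau^{1/2}(\tau K^2)^{1/2+1/p}}{\sqrt n}.$$
By (4) and (6), $1\le d=\frac12\sum_i\mathbb E|\Xi_i|^2\le C\Lambda_2\le C\tau K^2$. So the second bound is at most $C$ times the first. Apply (2).

(b) The bound in (a) holds for all $p$ under the same coupling. Expand the exponential.

(c) Apply (3) to the pair chain, using $\Lambda_4^{1/2}\le\tau^{3/2}\|A\|_4^2$ and $\Lambda_{2p}^{1/p}\le\tau^2\|A\|_{2p}^2$.

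(d) We use the Poisson decomposition from [1, Lemma 1 and Appendix B]. The function $g=\sum_{m\ge0}P^mh$ satisfies $\|g\|_{L^q(\pi)}\le C(C_0,\rho_0)\|h\|_{L^q(\pi)}$ uniformly in $q\ge2$. The martingale differences $g(X_i)-Pg(X_{i-1})$ have covariance $I_d$, and their sum differs from $\sum_{i\le n}h(X_i)$ by $Pg(X_0)-Pg(X_n)$.

Apply (a) to the normalized martingale, with $K=2\|g\|_{L^{p+2}(\pi)}\ge1$. The boundary term contributes at most $K/\sqrt n\le K^2/\sqrt n$. ∎

**Sharpness in $p$ and $\tau$.** Let $\eta_j$ be i.i.d. with a fixed bounded law having mean $0$, variance $1$ and third moment $1$. For $n=N\tau$, put $X_i=\eta_{\lceil i/\tau\rceil}$ and $Y_i=X_i/(\tau\sqrt N)$. Then (M) holds, and the right side of (2) is at most $Cp/\sqrt N$.

Let $t=\sqrt{p-1}$. For any coupling, convexity and Hölder's inequality give
$$\mathbb Ee^{tW}-\mathbb Ee^{tG}\le t\,\|e^{tW}\|_{p/(p-1)}\|W-G\|_p .$$
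As $N\to\infty$, the left side is asymptotic to $e^{t^2/2}t^3/(6\sqrt N)$, and $\|e^{tW}\|_{p/(p-1)}\to e^{p/2}$. Hence
$$\liminf_{N\to\infty}\sqrt N\,\mathcal W_p(W,\gamma)\ge\frac{p-1}{6\sqrt e}.$$

**Sharpness in $d$** (the lattice argument of Zhai [16]). Let $n\ge d$, and let the $Y_i$ be i.i.d. and uniform on the $2d$ signed coordinate vectors scaled by $\sqrt{d/n}$. Since $W\in\sqrt{d/n}\,\mathbb Z^d$,
$$\mathcal W_p(W,\gamma)^2\ge d\;\mathbb E\operatorname{dist}\big(G_1,\sqrt{d/n}\,\mathbb Z\big)^2\ge c\,d^2/n .$$
For fixed $p$, Corollary 2(a) gives the matching order $d/\sqrt n$, whereas (1) gives $d^{3/2}/\sqrt n$.

**Sharpness of $p+2$** (a standard example). Let $p<b<p+2$. Let $\eta_j$ be i.i.d. and symmetric, with variance $1$ and $\mathbb P(|\eta_1|>x)\asymp x^{-b}$ as $x\to\infty$. Put $W=n^{-1/2}\sum_{j\le n}\eta_j$. By Lévy's inequality,
$$\mathbb P(|W|>2\log n)\ge\tfrac12\,\mathbb P\big(\max_j|\eta_j|>2\sqrt n\log n\big)\asymp n^{1-b/2}(\log n)^{-b}.$$
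On the other hand, $\mathbb P(|G|>\log n)$ decays faster than any power of $n$. So $\mathcal W_p^p\gtrsim n^{1-b/2}(\log n)^{p-b}$, and $\sqrt n\,\mathcal W_p\to\infty$. All moments of order below $b$ are finite, and $b$ may be arbitrarily close to $p+2$.

## 6. Proof of Theorem 3

We write $W$ as a sum along an auxiliary chain that satisfies (M).

**Step 1: a minorization.** By (G), $P$ is $\pi$-irreducible. The existence of small sets [17, Theorem 5.2.2] provides an integer $m_0$, a probability measure $\nu$, and a function $s_0$ with values in $[0,1]$ such that
$$P^{m_0}(x,\cdot)\ge s_0(x)\nu,\qquad u:=\pi s_0>0 .$$
After restricting $\nu$ and rescaling $s_0$, we may assume that $\nu$ is carried by a set $\mathcal C$ on which $V$ is bounded.

For $m\ge m_0$, put $Q=P^m$ and $s=P^{m-m_0}s_0$. Then $Q(x,\cdot)\ge s(x)\nu$. Let
$$u_k=Q^{k-1}s=P^{km-m_0}s_0,\qquad k\ge1 .$$
Use the symbol $*$ for a start from $\mu$, so that $u_k(*)=\mu u_k$. By (G), for all large $m$,

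$$|u_k(x)-u|\le u\,4^{-k}\qquad(k\ge1,\ x\in\mathcal C\cup\{*\}).\tag{17}$$

Let $\widetilde Q(x,\cdot)=Q(x,\cdot)-\frac18s(x)\nu$ and $\widetilde V=1+c_0V$, where $c_0=u/(16\,\pi V)$. Again by (G), for all large $m$,

$$\widetilde Q\widetilde V\le1-\frac u8+c_0\,\pi V+2M\varrho^{m-m_0}V\le\Big(1-\frac u{16}\Big)\widetilde V.\tag{18}$$

Fix $m$ satisfying (17) and (18).

Generate the chain in stages of $m$ steps. At stage $k$, declare a *regeneration* with probability $s(X_{(k-1)m})$, and in that case draw $X_{km}\sim\nu$. Otherwise draw $X_{km}$ from the residual kernel. Then fill in the intermediate states from their conditional law given the two endpoints. Starting from $x$, stage $k$ is a regeneration with probability $u_k(x)$.

**Step 2: thinning to geometric gaps.** Put $\delta=u/4$ and $g_k=\delta(1-\delta)^{k-1}$. For $x\in\mathcal C\cup\{*\}$, define
$$b_k(x)=u_k(x)-\sum_{j=1}^{k-1}g_j\,\nu u_{k-j},\qquad\theta_k(x)=\frac{g_k}{b_k(x)}.$$
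By (17) and $\delta\le1/4$,
$$|b_k(x)-u(1-\delta)^{k-1}|\le u4^{-k}+ug_k\sum_{l\ge1}3^{-l}\le\tfrac38\,u(1-\delta)^{k-1}.$$
Thus $1/8\le\theta_k(x)\le1$.

Take independent uniform variables $U_k$ on $[0,1]$. *Accept* a regeneration at stage $k$ if $U_k\le\theta_{k-a}(x)$, where $a$ is the previous accepted stage and $x=X_{am}$. If there is no previous accepted stage, use $(a,x)=(0,*)$.

Let $T$ be the number of stages until the next acceptance, starting from $x\in\mathcal C\cup\{*\}$. The acceptance decision does not use the newly drawn state. So, given $T=j$, that state has law $\nu$. We claim that

$$\mathbb P_x(T=k)=g_k\qquad(k\ge1).\tag{19}$$

Suppose this holds for all $j<k$. Then
$$\mathbb P_x(T\ge k,\ \text{regeneration at }k)=u_k(x)-\sum_{j<k}g_j\,\nu u_{k-j}=b_k(x).$$
Multiplying by $\theta_k(x)$ proves (19) by induction.

**Step 3: the auxiliary chain.** Let $N=\lceil n/m\rceil$, and put $Y_i=0$ for $i>n$. Let $t_k$ be the last accepted stage that is at most $k$, and put $\sigma_k=(t_k,X_{mt_k})$. If there is no such stage, put $t_k=0$ and $\sigma_k=(0,*)$. For $1\le k\le N$, define
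$$\widehat Y_k=\mathbf 1\{k\text{ is accepted or }k=N\}\sum_{mt_{k-1}<i\le mk}Y_i .$$
Then $W=\sum_{k\le N}\widehat Y_k$.

On $\{t_{k-1}=a\}$, the history $(\sigma_j,\widehat Y_j)_{j<k}$ reveals only information from stages up to $a$, together with the absence of acceptances in stages $a+1,\dots,k-1$. By the Markov property at stage $a$, the conditional law of $(\sigma_k,\widehat Y_k)$ given this history depends only on $\sigma_{k-1}=(a,x)$. It is obtained by restarting from $x$ at stage $a$ and conditioning on $T\ge k-a$. So $(\sigma_k,\widehat Y_k)_{k\le N}$ is a time-inhomogeneous Markov chain.

By (19), whatever the value of $\sigma_{k-1}$, with conditional probability $\delta$ we have $\sigma_k=(k,x')$ with $x'\sim\nu$. The following transition depends only on $\sigma_k$. Hence every two-step kernel has Dobrushin coefficient at most $1-\delta$, and (M) holds with $\tau=2\lceil1/\delta\rceil$.

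Apply (2) to the summands $\widehat Y_k-\mathbb E\widehat Y_k$, whose sum is $W$. It remains to prove

$$\sum_k\mathbb E|\widehat Y_k|^q\le C'\sum_ia_i^q\qquad\text{for }q\in\{4,p+2\}.\tag{20}$$

**Step 4: moments.** For $(k-1)m<i\le km$, let $L_i=i-mt_{k-1}\ge1$. This is the position of $i$ within its block. Hölder's inequality gives $|\sum_{l\ge1}y_l|^q\le q^{q-1}\sum_ll^q|y_l|^q$. Therefore
$$\sum_k|\widehat Y_k|^q\le q^{q-1}\sum_iL_i^q|Y_i|^q .$$

If $L_i>lm$, then $l\le k-1$ and none of the stages $k-l,\dots,k-1$ is accepted. In particular, none of these stages $j$ is a regeneration with $U_j\le1/8$. By (18) and the bound $P^jV\le(M+\pi V)V$,
$$\mathbb E[V(X_i);\,L_i>lm]\le\mu\,Q^{k-1-l}\,\widetilde Q^{\,l}\,P^{i-(k-1)m}V\le C'(1-u/16)^l .$$
Thus $\sup_i\mathbb E[V(X_i)L_i^t]<\infty$ for every $t>0$, with a bound independent of $n$.

It follows that $\mathbb E\,L_i^q|Y_i|^q\le C'a_i^q$. This is immediate when $|f_i|\le a_iV^{1/(p+2)}$. When $\|Y_i\|_{p+2+\eta}\le a_i$, it follows from Hölder's inequality and $V\ge1$. This proves (20) and the first assertion of the theorem.

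For the last assertion, take $f_i=(n\Sigma_n)^{-1/2}(h-\mathbb Eh(X_i))$. Then we may choose $\max_i a_i=O(n^{-1/2})$. By (G), $\sum_{i\le n}\mathbb Eh(X_i)=O(1)$, so centering costs $O(n^{-1/2})$. Multiplying the coupling by the bounded matrices $\Sigma_n^{1/2}$ finishes the proof. ∎
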